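\documentclass[10pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ed}{ed}

\title{The mixing threshold of subset Glauber dynamics for the adjacency-rank polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge and \v{S}tefankovi\v{c} introduced the adjacency-rank polynomial $R_2(G;q,\mu)$, and a Glauber dynamics on its edge subsets, as a route to counting independent sets in bipartite graphs. The dynamics is known to mix rapidly on graphs of bounded tree-width, and to mix slowly on some bipartite graphs at one point $(q,\mu)$. We decide, for every $q,\mu>0$, whether it mixes rapidly on all bipartite graphs: it does so if and only if $q\ge1$. In that range the relaxation time is at most $2q^2m$ on every bipartite graph with $m$ edges, whatever the value of $\mu$, and there is an FPRAS for $R_2$. The bound follows from a Poincar\'e inequality for independent choices from a matroid. Polynomial bounds also hold for a common generalisation of bipartite graphs and graphs of bounded tree-width, and for arbitrary graphs with a loop of weight one at each vertex.

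Keywords: Markov chain Monte Carlo, subset expansion, adjacency-rank polynomial, bipartite graphs, matroids, Poincar\'e inequality, tree-width.
\end{abstract}

\section{Introduction}

We study the Markov chain that samples the terms of the adjacency-rank polynomial by adding and deleting single edges. We find the exact range of parameters in which it mixes rapidly on all bipartite graphs.

For a simple graph $G=(V,E)$, the \emph{adjacency-rank polynomial} of Ge and \v{S}tefankovi\v{c}~\cite{GS} is
\begin{align}\label{eqn:R2}
R_2(G;q,\mu):=\sum_{S\subseteq E}q^{\rk_2(S)}\mu^{|S|},
\end{align}
where $\rk_2(S)$ denotes the rank over $\F_2$ of the adjacency matrix of $(V,S)$. For $q,\mu>0$, its terms describe a random sparse matrix that is biased towards high rank when $q>1$ and towards low rank when $q<1$. The polynomial was modelled on the partition function of the random cluster model,
\begin{align}\label{eqn:RC}
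Z_{RC}(G;q,\mu):=\sum_{S\subseteq E}q^{\kappa(S)}\mu^{|S|},
\end{align}
in which $\kappa(S)$ counts the components of $(V,S)$. Ge and \v{S}tefankovi\v{c} showed that a bipartite graph has exactly $2^{|V|-|E|}R_2(G;2^{-1/2},1)$ independent sets. The existence of a fully polynomial-time randomised approximation scheme (FPRAS) for this count, known as \#BIS, is a central question in approximate counting; see Liu and Yin~\cite{LY} for a recent subexponential algorithm.

Ge and \v{S}tefankovi\v{c} proved that the Glauber dynamics for~\eqref{eqn:R2} mixes rapidly on trees, and conjectured rapid mixing on all bipartite graphs. Goldberg and Jerrum~\cite{GJ} refuted this at the \#BIS point $(q,\mu)=(2^{-1/2},1)$. Bordewich and Kang~\cite{BK} then proved a mixing time of $n^{O(\tw(G))}$ on $n$-vertex graphs of tree-width $\tw(G)$, for all fixed $q,\mu>0$ and within a general framework of subset expansions. They expressed the hope that some of their chains would mix rapidly on wider classes of graphs. For~\eqref{eqn:RC} this has been borne out, when $q\le1$ by the work of Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV} and when $q=2$ by Guo and Jerrum~\cite{GuJ}. We know of no corresponding result for~\eqref{eqn:R2}. The set function $\rk_2$ is neither monotone nor submodular, so the theory of matroid weights does not apply to it directly.

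The precise statements are Theorems~\ref{thm:fast} and~\ref{thm:slow} below. In brief, the conjecture of Ge and \v{S}tefankovi\v{c} holds on the whole half-plane $q\ge1$, with no restriction on tree-width or degree, and it fails at every point with $q<1$. The positive result rests on a change of viewpoint. In a bipartite graph, each edge can be regarded as choosing one of \emph{two} elements of a fixed matroid, one when it is present and another when it is absent, in such a way that the rank of the chosen elements determines $\rk_2$. We prove a Poincar\'e inequality for every weighting of this kind.

Our proof of that inequality uses the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. The closest earlier work is the recent FPRAS of Chen and Liu~\cite{CL} for common bases of two matroids. From their argument we take the idea of using ratios of a log-concave weight as transition rates, so that its curvature controls the cross terms in the Bochner formula. Their chain adds and deletes matroid elements. We work directly with the chain that replaces one choice by another, which leads to a short self-contained proof and to an explicit constant that does not depend on $\mu$. The local inequality we need, Lemma~\ref{lem:local}, is the familiar signature condition for matroids, cf.~\cite{ALOV,BH}. The link between rank-one matrix pencils and matroid intersection goes back to Lov\'asz~\cite{Lov}.

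Two limitations should be stated at the outset. We do not settle \#BIS: our negative result concerns this particular chain and does not exclude other algorithms. Nor do we prove rapid mixing for $q>1$ on all simple graphs. Beyond bipartite graphs, we cover those of logarithmic elimination distance to bipartite graphs (which include all graphs of bounded tree-width), and arbitrary graphs once loops are added.

\medskip

Section~\ref{sec:definitions} contains the definitions, and Section~\ref{sec:results} the main theorems and their consequences. These are proved in Section~\ref{sec:proofs}. Section~\ref{sec:loops} treats graphs with loops.

\section{Definitions}\label{sec:definitions}

\subsection{$\lambda$-matroidal weight functions}\label{subsec:matroidal}

We begin with the condition that will take the place of a bound on tree-width. Let $E$ be a finite set and let $\lambda\ge1$. We call a weight function $w:2^E\to\mathbb{R}_{>0}$ \emph{$\lambda$-matroidal} if there are a matroid with rank function $\rk$, two of its elements $u_{e,0}$ and $u_{e,1}$ for each $e\in E$, and positive constants $c$ and $(\mu_e)_{e\in E}$, such that for all $S\subseteq E$
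\begin{align}\label{eqn:matroidal}
w(S)=c\,\lambda^{\rk(\{u_{e,1}\,:\,e\in S\}\,\cup\,\{u_{e,0}\,:\,e\notin S\})}\prod_{e\in S}\mu_e .
\end{align}
The elements need not be distinct, and they may be loops of the matroid.

\subsection{Examples}\label{subsec:examples}

The \emph{random cluster model} with $0<q\le1$ is the simplest example. Take the cycle matroid of $G$ with one extra loop, let $u_{e,1}=e$, and let every $u_{e,0}$ be the loop. Since $\kappa(S)=|V|-\rk(S)$, the weight in~\eqref{eqn:RC} is $(1/q)$-matroidal.

Our main examples use both elements. They come from matrices that depend on $S$ through updates of rank one.

\begin{lemma}\label{lem:pencil}
Let $A_0$ be an $r\times s$ matrix over a field $\F$, let $a_e\in\F^r$ and $b_e\in\F^s$ for $e\in E$, and put $A(S):=A_0+\sum_{e\in S}a_eb_e^{T}$. For any $\lambda\ge1$ and $\mu_e>0$, the weight function $w(S):=\lambda^{\rank A(S)}\prod_{e\in S}\mu_e$ is $\lambda$-matroidal.
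\end{lemma}

\begin{proof}
Write $\delta_e$ for the standard basis vectors of $\F^E$. In $\F^s\oplus\F^E$, define
\begin{align*}
y_{e,0}:=(0,\delta_e),\qquad y_{e,1}:=(b_e,\delta_e),\qquad
z_j:=\Bigl(\text{row $j$ of $A_0$},\ -\sum_{e\in E}a_e(j)\delta_e\Bigr)
\end{align*}
for $e\in E$ and $1\le j\le r$. Let $x$ be the indicator vector of $S$. Then
\begin{align*}
z_j+\sum_{e\in E}a_e(j)\,y_{e,x_e}=(\text{row $j$ of $A(S)$},\ 0).
\end{align*}
The second components of the vectors $y_{e,x_e}$ form a basis of $\F^E$. Hence these vectors and the $z_j$ together span a space of dimension $|E|+\rank A(S)$. Let $N$ be the span of the $z_j$, which does not depend on $S$, and let $u_{e,i}$ be the image of $y_{e,i}$ in the quotient by $N$. The rank of $\{u_{e,x_e}:e\in E\}$ is $|E|+\rank A(S)-\dim N$, and~\eqref{eqn:matroidal} follows.
\end{proof}

Now consider the \emph{adjacency-rank polynomial} of a bipartite graph. Let $B(S)$ be the biadjacency matrix of $(V,S)$ over $\F_2$. Each edge contributes a single entry, and so a matrix of rank one, to $B(S)$. Moreover $\rk_2(S)=2\rank B(S)$. By Lemma~\ref{lem:pencil}, the weight in~\eqref{eqn:R2} is $q^2$-matroidal whenever $G$ is bipartite, $q\ge1$ and $\mu>0$.

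\subsection{Glauber dynamics}\label{subsec:chain}

Let $w$ be a positive weight function on the subsets of a set $E$ of size $m\ge1$, and let $\pi$ be the probability distribution proportional to $w$. As in~\cite{GS,BK}, the \emph{single bond flip chain} $\M$ moves from a state $S\subseteq E$ as follows.
\begin{enumerate}
\item Choose $e\in E$ uniformly at random and propose $S'=S\oplus\{e\}$.
\item Move to $S'$ with probability $\frac12\min\{1,w(S')/w(S)\}$, and otherwise stay at $S$.
\end{enumerate}
This chain is lazy, irreducible and reversible with respect to $\pi$. Its \emph{mixing time} $\tau(\eps)$ is the least $t$ such that, from every initial state, the distribution after $t$ steps is within total variation distance $\eps$ of $\pi$. Its \emph{relaxation time} $\trel$ is the reciprocal of its spectral gap. It \emph{mixes rapidly} on a class of graphs if $\tau(1/4)$ is bounded by a polynomial in the number of vertices.

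For $f:2^E\to\mathbb{R}$, define
\begin{align*}
\D_w(f):=\sum_{\{S,S'\}:\,|S\oplus S'|=1}\min\{\pi(S),\pi(S')\}\,(f(S)-f(S'))^2,
\end{align*}
the sum being over unordered pairs. Let $C(w)$ be the least $C\ge0$ such that $\Var_\pi(f)\le C\,\D_w(f)$ for all $f$. The Dirichlet form of $\M$ is $\D_w/(2m)$. With the standard spectral bound on mixing~\cite[Chapters~12 and~13]{LP}, this gives
\begin{align}\label{eqn:relax}
\trel=2m\,C(w),\qquad \tau(\eps)\le\left\lceil\trel\,\log\frac{1}{\eps\min_S\pi(S)}\right\rceil .
\end{align}

\subsection{Elimination distance}\label{subsec:ed}

In one \emph{round}, we may delete at most one vertex from each component of a graph. The \emph{elimination distance} $\ed(G)$ of $G$ to bipartite graphs, in the sense of Bulian and Dawar~\cite{BD}, is the least number of rounds needed to make $G$ bipartite. It does not increase when edges are deleted. Every graph $H$ has a set of at most $\tw(H)+1$ vertices whose removal leaves components of order at most $|V(H)|/2$. It follows that
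\begin{align}\label{eqn:tw}
\ed(G)\le(\tw(G)+1)\log_2 n
\end{align}
for every graph $G$ on $n$ vertices.

\section{Results}\label{sec:results}

Our main theorem is the following. We write $\hat\mu:=\max\{\mu,1/\mu\}$.

\begin{theorem}\label{thm:fast}
Let $G$ be a simple graph with $n$ vertices and $m\ge1$ edges, and let $q\ge1$ and $\mu>0$. The chain $\M$ for the weighting~\eqref{eqn:R2} satisfies $\trel\le2q^{2+2\ed(G)}m$ and
\begin{align*}
\tau(\eps)\le\left\lceil 2q^{2+2\ed(G)}\,m\,\bigl(m\log(1+\hat\mu)+n\log q+\log(1/\eps)\bigr)\right\rceil .
\end{align*}
In particular, $\trel\le2q^2m$ if $G$ is bipartite.
\end{theorem}

The hypothesis $q\ge1$ cannot be weakened for any value of $\mu$.

\begin{theorem}\label{thm:slow}
For every $0<q<1$ and $\mu>0$, there are $c>0$ and bipartite graphs with arbitrarily large numbers $n$ of vertices on which the chain $\M$ for the weighting~\eqref{eqn:R2} satisfies $\tau(1/4)\ge e^{cn}$.
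\end{theorem}

\begin{corollary}\label{cor:consequences}
Fix $q,\mu>0$.
\begin{enumerate}
\item The single bond flip chain for $R_2(G;q,\mu)$ mixes rapidly on the class of bipartite graphs if and only if $q\ge1$.
\item If $q\ge1$, then it mixes rapidly on every class of graphs with $\ed(G)=O(\log n)$.
\item If $q\ge1$ and $\mu$ are rational, then $R_2(G;q,\mu)$ has an FPRAS on every such class, and in particular on bipartite graphs.
\end{enumerate}
\end{corollary}

Part~1 extends the counterexample of Goldberg and Jerrum from one point to the whole range in which a counterexample exists. By~\eqref{eqn:tw}, part~2 contains the case $q\ge1$ of the result of Bordewich and Kang for $R_2$. On bipartite graphs, it replaces their bound $n^{O(\tw(G))}$ by $O(m^2+m\log(1/\eps))$, since isolated vertices may be discarded.

\section{Proofs}\label{sec:proofs}

We outline the argument for Theorem~\ref{thm:fast} first. We introduce an auxiliary continuous-time chain, in which a proposed element is favoured by a factor $\lambda$ whenever it lies outside the span of \emph{all} the current choices, including the one it would replace. We show that this chain has spectral gap at least one. Its rates are comparable to those of $\M$, which settles the bipartite case. The general case follows by induction on the elimination distance. Theorem~\ref{thm:slow} is a separate bottleneck argument, given at the end of the section.

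It costs nothing to allow more than two options at each site. Fix a matroid with rank function $\rk$ and a number $\lambda\ge1$, and put $W(T):=\lambda^{\rk(T)}$ for each set $T$ of elements. For $1\le i\le m$, let $O_i$ be a finite set of \emph{options}, each labelled by an element of the matroid, and let $p_i$ be a positive probability distribution on $O_i$. For $x\in\prod_iO_i$ and options $a,b$, we write $W(x)$, $W(x+a)$ and $W(x+a+b)$ for the value of $W$ on the set of labels of $x_1,\dots,x_m$ together with the labels of the additional options shown. For $a\in O_i$, let $x^{i,a}$ be obtained from $x$ by replacing $x_i$ with $a$, and put
\begin{align*}
\nabla_{i,a}f(x):=f(x^{i,a})-f(x).
\end{align*}
Let $X$, $Y$ and $Y'$ be independent samples from $p_1\otimes\cdots\otimes p_m$. The symbol $\E$ without a subscript refers to these variables. Finally, let $Z:=\E\,W(X)$ and $\pi(x):=Z^{-1}W(x)\prod_ip_i(x_i)$.

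\begin{theorem}\label{thm:poincare}
For every $f:\prod_iO_i\to\mathbb{R}$,
\begin{align}\label{eqn:poincare}
\Var_\pi(f)\le\frac1{2Z}\sum_{i=1}^m\E\Bigl[W(X+Y_i)\,\bigl(\nabla_{i,Y_i}f(X)\bigr)^2\Bigr].
\end{align}
\end{theorem}

\noindent
When $\lambda=1$ this is the Efron--Stein inequality, so the constant is best possible. Before proving Theorem~\ref{thm:poincare}, we deduce the upper bounds from it.

\begin{corollary}\label{cor:matroidal}
If $w$ is $\lambda$-matroidal, then $C(w)\le\lambda$.
\end{corollary}

\begin{proof}
Take the sites to be the members of $E$. Give site $e$ the options $0$ and $1$, labelled $u_{e,0}$ and $u_{e,1}$, with probabilities $p_e(0)=1/(1+\mu_e)$ and $p_e(1)=\mu_e/(1+\mu_e)$. The distribution $\pi$ is then proportional to $w$. Suppose that $x$ and $x'$ differ only at $e$. The coefficient of $(f(x)-f(x'))^2$ on the right of~\eqref{eqn:poincare} is
\begin{align*}
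Z^{-1}\,W(x+x'_e)\,p_e(0)\,p_e(1)\prod_{j\ne e}p_j(x_j).
\end{align*}
Adding one element raises the rank by at most one, so $W(x+x'_e)\le\lambda W(x)$, and the coefficient is at most $\lambda\pi(x)$. Since $W(x+x'_e)=W(x'+x_e)$, it is also at most $\lambda\pi(x')$. Summing over all such pairs gives $\Var_\pi(f)\le\lambda\D_w(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We use two standard properties of $C$.

(a) If $w$ is a product of weight functions $w_1,\dots,w_k$ on disjoint ground sets, then $C(w)\le\max_jC(w_j)$. Indeed, the variance under a product measure is at most the sum of the expected conditional variances in the factors, and $\D_w$ is the sum of the corresponding expectations of the $\D_{w_j}$.

(b) If $w'\le w\le\beta w'$, then $C(w)\le\beta\,C(w')$. Indeed, the normalised distributions satisfy $\alpha\pi'\le\pi\le\alpha\beta\pi'$ for some $\alpha>0$. Hence
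\begin{align*}
\Var_\pi(f)\le\E_\pi(f-\E_{\pi'}f)^2\le\alpha\beta\Var_{\pi'}(f)
\qquad\text{and}\qquad
\D_w(f)\ge\alpha\D_{w'}(f).
\end{align*}

Let $w_G$ be the weight in~\eqref{eqn:R2}. We prove by induction on $d$ that $C(w_G)\le q^{2+2d}$ whenever $\ed(G)\le d$. For $d=0$ the graph is bipartite, so $w_G$ is $q^2$-matroidal and Corollary~\ref{cor:matroidal} applies.

Let $d\ge1$. Since $w_G$ factorises over components, by~(a) we may assume that $G$ is connected and that $\ed(G)=d$. Choose $v$ with $\ed(G-v)\le d-1$, let $E_v$ be the set of edges at $v$, and put
\begin{align*}
w'(S):=w_{G-v}(S\setminus E_v)\,\mu^{|S\cap E_v|}.
\end{align*}
Deleting one row and one column lowers the rank by an amount between $0$ and $2$, so $w'\le w_G\le q^2w'$. The weight $w'$ is the product of $w_{G-v}$ with one factor for each edge in $E_v$. Each single-edge factor is $1$-matroidal, and so has $C\le1$. By~(a), (b) and induction, $C(w_G)\le q^2\cdot q^{2d}$.

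Finally, $0\le\rk_2(S)\le n$ gives $\pi(S)\ge q^{-n}(1+\hat\mu)^{-m}$ for all $S$. Both bounds now follow from~\eqref{eqn:relax}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
Parts~1 and~2 are immediate from Theorems~\ref{thm:fast} and~\ref{thm:slow}. For part~3, list the edges as $e_1,\dots,e_m$ and let $G_i=(V,\{e_1,\dots,e_i\})$. Then $R_2(G_0;q,\mu)=1$. The ratio $R_2(G_{i-1};q,\mu)/R_2(G_i;q,\mu)$ is the stationary probability that $e_i$ is absent in the chain on $G_i$. Adding an edge changes $\rk_2$ by at most two, so this probability is at least $1/(1+q^2\mu)$. As $\ed(G_i)\le\ed(G)$, Theorem~\ref{thm:fast} provides a polynomial-time approximate sampler for each $G_i$. For fixed $q$ and $\mu$, we can therefore estimate each ratio to relative error $O(\eps/m)$, with failure probability at most $1/(4m)$, from polynomially many samples. The reciprocal of the product of the estimates is the required approximation, cf.~\cite{JVV}.
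\end{proof}

The matroid structure enters the proof of Theorem~\ref{thm:poincare} through the monotonicity of $W$ and the following lemma.

\begin{lemma}\label{lem:local}
Let $T$ be a set of elements, let $u_1,\dots,u_k$ be elements (not necessarily distinct), and let $g_1,\dots,g_k\in\mathbb{R}$. Then
\begin{align*}
\Bigl(\sum_{s=1}^kg_sW(T+u_s)\Bigr)^2\ \ge\ W(T)\sum_{s,t=1}^kg_sg_t\,W(T+u_s+u_t).
\end{align*}
\end{lemma}

\begin{proof}
Call an index $s$ \emph{active} if $u_s$ is not in the closure of $T$. For active $s$ and $t$, write $s\sim t$ if $T+u_s$ and $T+u_t$ have the same closure. This is an equivalence relation on the active indices. We claim that
\begin{align*}
W(T+u_s)W(T+u_t)-W(T)W(T+u_s+u_t)=
\begin{cases}(\lambda^2-\lambda)W(T)^2&\text{if $s\sim t$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
If $s$ is not active, then adding $u_s$ changes neither $\rk(T)$ nor $\rk(T+u_t)$, and the left side vanishes; likewise for $t$. If both are active, then $\rk(T+u_s+u_t)-\rk(T)$ is $1$ when $s\sim t$ and is $2$ otherwise. This proves the claim. The difference between the two sides of the lemma is therefore
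\begin{align*}
(\lambda^2-\lambda)\,W(T)^2\sum_{P}\Bigl(\sum_{s\in P}g_s\Bigr)^2\ge0,
\end{align*}
where $P$ runs over the equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Define the generator
\begin{align*}
Lf(x):=\sum_{i=1}^m\sum_{a\in O_i}p_i(a)\,\frac{W(x+a)}{W(x)}\,\nabla_{i,a}f(x).
\end{align*}
Under $\pi$, the flow from $x$ to $x^{i,a}$ is $Z^{-1}W(x+a)\,p_i(a)\prod_jp_j(x_j)$. This expression is symmetric in $x_i$ and $a$, so $L$ is self-adjoint on $L^2(\pi)$. Its Dirichlet form $\mathcal{E}(f):=-\E_\pi[f\,Lf]$ is the right side of~\eqref{eqn:poincare}. We shall show that
\begin{align}\label{eqn:bochner}
\E_\pi\bigl[(Lf)^2\bigr]\ge\mathcal{E}(f)\qquad\text{for all $f$.}
\end{align}
Applied to an eigenfunction of $-L$ with eigenvalue $\gamma>0$, this gives $\gamma^2\ge\gamma$ and hence $\gamma\ge1$. All rates are positive, so only the constants have eigenvalue zero. Thus~\eqref{eqn:bochner} implies $\Var_\pi(f)\le\mathcal{E}(f)$, which is the theorem.

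Fix $x$. Apply Lemma~\ref{lem:local} with $T$ the set of labels of $x$, with one index for each pair $(i,a)$, and with coefficients $p_i(a)\nabla_{i,a}f(x)$. After division by $W(x)$, it reads
\begin{align*}
W(x)\,(Lf(x))^2\ \ge\ \sum_{i,j=1}^m\E\Bigl[W(x+Y_i+Y'_j)\,\nabla_{i,Y_i}f(x)\,\nabla_{j,Y'_j}f(x)\Bigr].
\end{align*}
Averaging over $x=X$, we obtain $Z\,\E_\pi[(Lf)^2]\ge\sum_{i,j}J_{ij}$, where
\begin{align*}
J_{ij}:=\E\Bigl[W(X+Y_i+Y'_j)\,\nabla_{i,Y_i}f(X)\,\nabla_{j,Y'_j}f(X)\Bigr].
\end{align*}

Suppose first that $i\ne j$. Exchanging $X_i$ with $Y_i$ preserves both the joint distribution of the variables and the value of $W(X+Y_i+Y'_j)$. So does exchanging $X_j$ with $Y'_j$. Let $f_{00}=f(X)$, and let $f_{10}$, $f_{01}$ and $f_{11}$ be the values of $f$ after the first exchange, the second, and both. Expanding the products verifies the identity
\begin{align*}
&(f_{10}-f_{00})(f_{01}-f_{00})+(f_{00}-f_{10})(f_{11}-f_{10})\\
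&\quad+(f_{11}-f_{01})(f_{00}-f_{01})+(f_{01}-f_{11})(f_{10}-f_{11})
=(f_{11}-f_{10}-f_{01}+f_{00})^2 .
\end{align*}
By the symmetries just noted, each of the four products on the left has expectation $J_{ij}$ after multiplication by $W(X+Y_i+Y'_j)$. Hence $J_{ij}\ge0$.

Now suppose that $i=j$. Let $f_1$, $f_2$ and $f_3$ be the values of $f$ when coordinate $i$ of $X$ is set to $X_i$, $Y_i$ and $Y'_i$, respectively. These three variables are exchangeable, and $W(X+Y_i+Y'_i)$ is symmetric in them. Since
\begin{align*}
2(f_2-f_1)(f_3-f_1)=(f_2-f_1)^2+(f_3-f_1)^2-(f_3-f_2)^2,
\end{align*}
it follows that
\begin{align*}
J_{ii}=\tfrac12\E\bigl[W(X+Y_i+Y'_i)(f_2-f_1)^2\bigr]\ge\tfrac12\E\bigl[W(X+Y_i)(f_2-f_1)^2\bigr],
\end{align*}
where the inequality holds because $W$ is increasing. Therefore $\sum_{i,j}J_{ij}\ge Z\,\mathcal{E}(f)$, which proves~\eqref{eqn:bochner}.
\end{proof}

It remains to prove the lower bound. We shall use the fact that a dense random matrix has nearly full rank, even when it is biased towards low rank.

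\begin{lemma}\label{lem:dense}
Let $0<\lambda<1$ and $0<p<1$. There is a constant $K=K(\lambda,p)$ with the following property. If $R$ is an $i\times r$ matrix over $\F_2$ whose entries are independently equal to $1$ with probability $p$, then
\begin{align*}
\lambda^{\min\{i,r\}}\le\E\,\lambda^{\rank R}\le K\lambda^{\min\{i,r\}}.
\end{align*}
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, we may assume by transposition that $i\le r$. Put $\theta:=\max\{p,1-p\}$. In a subspace of codimension $d$, some $d$ coordinates are determined by the others, so a random row lies in that subspace with probability at most $\theta^d$. Expose the rows in order. Given the earlier rows, row $t$ fails to raise the rank with probability at most $\theta^{r-t+1}$. The number of failures is $i-\rank R$, and so
\begin{align*}
\E\,\lambda^{-(i-\rank R)}\le\prod_{t=1}^i\bigl(1+\theta^{r-t+1}/\lambda\bigr)\le\prod_{d\ge1}\bigl(1+\theta^d/\lambda\bigr)=:K<\infty. &\qedhere
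\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Put $\lambda:=q^2<1$, $p:=\mu/(1+\mu)$ and $\alpha:=\lambda\mu/(1+\lambda\mu)$, so that $\alpha<p$. For large $k$, let $j_0:=\lfloor k(\alpha+p)/2\rfloor$ and $r:=k-j_0$. Form $G$ from the complete bipartite graph $K_{k,r}$ by attaching a pendant edge to each vertex on the side of size $k$. This graph is bipartite and has $n\le3k$ vertices.

Let $N=N(S)$ be the number of pendant edges in $S$. Index the rows of the biadjacency matrix by the side of size $k$. A row whose pendant edge is present has a non-zero entry in a column of its own. Hence $\rank B(S)=N+\rank R$, where $R$ is the $(k-N)\times r$ matrix recording the edges of $K_{k,r}$ in the other rows. Summing over the edges of $K_{k,r}$ and applying Lemma~\ref{lem:dense}, we find a number $\zeta>0$, independent of $j$, such that
\begin{align*}
\zeta\,b_j\le\pi(N=j)\le K\zeta\,b_j,\qquad\text{where}\quad b_j:=\binom kj\mu^j\lambda^{\min\{k,\,j+r\}}.
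\end{align*}
On the range $j\le j_0$, the sequence $b_j$ is proportional to $\Pr(\Bin(k,\alpha)=j)$. On the range $j\ge j_0$, it is proportional to $\Pr(\Bin(k,p)=j)$. By Hoeffding's inequality, there is $c'=c'(q,\mu)>0$ such that, for large $k$, both $\Pr(\Bin(k,\alpha)\ge j_0)$ and $\Pr(\Bin(k,p)\le j_0)$ are at most $e^{-c'k}\le1/2$. Consequently,
\begin{align*}
\pi(N=j_0)\le2Ke^{-c'k}\min\{\pi(N<j_0),\,\pi(N>j_0)\}.
\end{align*}
Let $A$ be the less likely of the events $\{N<j_0\}$ and $\{N>j_0\}$, so that $\pi(A)\le1/2$. One step of $\M$ changes $N$ by at most one, so every transition out of $A$ ends in $\{N=j_0\}$. The stationary flow out of $A$ is therefore at most $\pi(N=j_0)$, and the bottleneck ratio $\Phi$ of the chain is at most $2Ke^{-c'k}$. The theorem follows from the standard bound $\tau(1/4)\ge1/(4\Phi)$, see~\cite[Chapter~7]{LP}.
\end{proof}

\section{Glauber dynamics for graphs with loops}\label{sec:loops}

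In a general graph, an edge changes the adjacency matrix by a matrix of rank two, and Lemma~\ref{lem:pencil} does not apply. In this section we show that the difficulty disappears if the diagonal is free as well.

Let $G=(V,E)$ be any simple graph, and add a loop of weight one at every vertex. A state is now a pair $(S,D)$, where $S\subseteq E$ and $D\subseteq V$ is the set of loops present. Write $A(S)$ for the adjacency matrix of $(V,S)$ over $\F_2$, and $I_D$ for the diagonal matrix with support $D$. Define
\begin{align}\label{eqn:looped}
R_2^\circ(G;q,\mu):=\sum_{S\subseteq E}\sum_{D\subseteq V}w^\circ(S,D),\qquad
w^\circ(S,D):=q^{\rank(A(S)+I_D)}\mu^{|S|}.
\end{align}
The single bond flip chain for $w^\circ$ has ground set $E\cup V$, so each step flips one edge or one loop.

\begin{theorem}\label{thm:loops}
Let $G$ be any simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta\ge1$, and let $q\ge1$ and $\mu>0$. The chain $\M$ for the weighting~\eqref{eqn:looped} satisfies $\trel\le14q^3\Delta(m+n)$. For fixed rational $q\ge1$ and $\mu>0$, it mixes rapidly on all graphs, and $R_2^\circ(G;q,\mu)$ has an FPRAS on all graphs.
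\end{theorem}

\begin{proof}
Let $\partial S$ be the set of vertices of odd degree in $(V,S)$, and let $\delta_v$ denote the standard basis vectors of $\F_2^V$. We change coordinates from $(S,D)$ to $(S,D')$, where $D':=D\oplus\partial S$. This is a bijection, and
\begin{align*}
A(S)+I_D=\sum_{uv\in S}(\delta_u+\delta_v)(\delta_u+\delta_v)^T+\sum_{v\in D'}\delta_v\delta_v^T .
\end{align*}
The factor $\mu^{|S|}$ does not involve $D$. By Lemma~\ref{lem:pencil}, the weight is therefore $q$-matroidal in the new coordinates. Corollary~\ref{cor:matroidal} gives
\begin{align}\label{eqn:new}
\Var_\pi(f)\le q\sum_{\{s,s'\}}\min\{\pi(s),\pi(s')\}\,(f(s)-f(s'))^2,
\end{align}
where the sum is over pairs of states that differ in one of the new coordinates.

A pair that differs in a coordinate of $D'$ differs by a single loop, so these pairs contribute at most $\D_{w^\circ}(f)$ to the sum. Any other pair has the form $s=(S,D)$ and $s'=(S+e,D\oplus\{u,v\})$ in the old coordinates, where $e=uv\notin S$. Fix an order of the two ends of each edge, and join $s$ to $s'$ by the path
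\begin{align*}
(S,D)\ \to\ (S+e,D)\ \to\ (S+e,D\oplus\{u\})\ \to\ (S+e,D\oplus\{u,v\}).
\end{align*}
The two internal states differ from $s'$ in at most two loops, so each has probability at least $q^{-2}\pi(s')$. By the Cauchy--Schwarz inequality, the term of $\{s,s'\}$ in~\eqref{eqn:new} is at most $3q^2$ times the sum of the three terms of $\D_{w^\circ}(f)$ along the path.

Each edge flip lies on one such path. Each flip of a loop at a vertex $z$ lies on at most $2\Delta$ of them, because the path is determined by the edge $e$ at $z$ and the direction in which the flip is traversed. Hence
\begin{align*}
C(w^\circ)\le q\,(1+6q^2\Delta)\le7q^3\Delta,
\end{align*}
and~\eqref{eqn:relax} gives the bound on $\trel$. Every state has probability at least $(2q)^{-n}(1+\hat\mu)^{-m}$, so rapid mixing also follows from~\eqref{eqn:relax}. The FPRAS is obtained as in Corollary~\ref{cor:consequences}, by adding the edges one at a time to the edgeless graph, for which $R_2^\circ=(1+q)^n$.
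\end{proof}

\section{Conclusion}

We have shown that the subset Glauber dynamics for $R_2(G;q,\mu)$ on bipartite graphs has a sharp threshold at $q=1$, for every $\mu>0$. For $q\ge1$ the relaxation time is linear in the number of edges, regardless of tree-width, and for $q<1$ the mixing time can be exponential in the number of vertices. The upper bound holds for all $\lambda$-matroidal weights, and so for the rank of any matrix that is modified by independent updates of rank one.

The main remaining question is whether the chain mixes rapidly on all simple graphs when $q>1$. There, each edge is an alternating update of rank two, so the underlying optimisation problem is matroid parity rather than matroid intersection, and our proof does not apply. We also ask whether the mixing time on bipartite graphs is $O(m\log m)$ for fixed $q\ge1$ and $\mu>0$.

\end{document}
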